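\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{Im}}

\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{sco}[thm]{Scholium}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[On the Kodaira-Spencer ranks of an abelian scheme]{On the Kodaira-Spencer ranks of an abelian scheme and of its weakly special closure}
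\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{abelian scheme, Kodaira-Spencer map, monodromy, weakly special subvariety, hyperelliptic pencil}
\subjclass{14K20, 14G35, 14D07}

\begin{abstract}
A theorem of Y. Andr\'e asserts that two ranks $r$ and $r''$, attached to the Gauss-Manin connection of an abelian scheme, are preserved when the base is enlarged to its weakly special closure in $\sA_g$. The assertion about $r''$ is false, as a recent example of A. Jafari shows for $g=2$, so the theorem cannot be proved as stated. We give a short proof of the assertion about $r$, and we replace the other one by a sharp inequality: {\it passing to the weakly special closure multiplies $r''$ by at most the largest rank of an irreducible factor of its symmetric domain}. For every $g$, all values $1\leq r''\leq g$ occur for pencils with Zariski-dense monodromy in $Sp_{2g}$. We also correct the application to abelian integrals of the first kind.
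\end{abstract}
\maketitle

\begin{sloppypar}

Let $A$ be an abelian scheme of relative dimension $g\geq 1$ over a smooth connected complex variety $S$. The Gauss-Manin connection $\nabla$ on $\sH=\sH^1_{dR}(A/S)$ moves the subbundle $\varOmega_A$ of forms of the first kind. To first order, along a vector field $\partial$, the motion is given by the Kodaira-Spencer map $\theta_\partial:\varOmega_A\to\sH/\varOmega_A$. In \cite{A}, Andr\'e measures it by three generic ranks:
\[
r=\rk\,\sD_S\varOmega_A/\varOmega_A,\qquad r'=\rk\sum_\partial\im\theta_\partial,\qquad r''=\max_\partial\,\rk\theta_\partial .
\]
After an isogeny and a finite \'etale base change, $A/S$ comes from a map $S\to\sA_{g,n}$ with $n\geq3$. Let $S_1$ be the smallest weakly special subvariety containing the image, and let $r_1,r_1',r_1''$ be the ranks of the universal family on $S_1$.

The main theorem of \cite{A} (th.~3.1.1; we use the numbering of the arXiv version) states that $r=r_1$ and $r''=r_1''$. From it are deduced the equality $r''=g$ in the ``restricted PEM case'', which includes monodromy $Sp_{2g}$ (th.~4.2.2), and, for such pencils, that no non-zero abelian integral of the first kind has a derivative of the first kind (th.~4.3.1).

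\medskip Our aim was a simpler proof of that theorem. At full strength there is none, because {\it the equality $r''=r_1''$ and both of these consequences are false for every $g\geq2$}. Indeed the pencil $y^2=(x-t)(x-1)(x-2)\cdots(x-2g)$ has Zariski-dense monodromy in $Sp_{2g}$, so that $r_1''=g$. Yet $r''=1$ (\ref{hyp}), and
\[
\frac{d}{dt}\int_\gamma\frac{(x-t)\,dx}{y}=-\frac12\int_\gamma\frac{dx}{y}.
\]

\medskip We prove the rest of the theorem, together with th.~3.2.1 of \cite{A}, by one chain of inclusions: {\it one always has $r=r_1=r_1'$} (\ref{r}).

For the remaining rank, we prove that {\it $r''\leq r_1''\leq\rho\,r''$, where $\rho$ is the largest rank of an irreducible factor of the symmetric domain of $S_1$} (\ref{rr}). So Andr\'e's theorem does hold when this domain is a product of balls. For $S_1=\sA_{g,n}$, {\it every value of $r''$ allowed by the inequality is attained} (\ref{hyp}).

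For pencils with $r=g$, which include those of restricted PEM type (\ref{pem}), we show that {\it among the first $g-r''+1$ derivatives of a non-zero abelian integral of the first kind, at least one is not of the first kind} (\ref{int}).

\medskip The first counterexample is not ours. Jafari \cite[prop.~22.3, rem.~22.4]{J} gives a pencil with monodromy $Sp_4$, Kodaira-Spencer rank one, and an integral of the first kind whose derivative is again of the first kind. He notes the conflict with \cite{A}, and the dependence of the proof there on a density statement for tangent bundles. Earlier, Gonz\'alez-Alonso and Torelli \cite{GT} had obtained Kodaira-Spencer maps of any given positive rank by moving branch points, and our pencils are of their type. For the pencil displayed above, large monodromy is a theorem of J.-K.~Yu (see \cite[th.~4.1]{H}, over finite fields). What we add is the treatment of all pairs $(g,r'')$ with full monodromy, and the corrected statements \ref{rr}, \ref{dense} and \ref{int}, which are new to our knowledge.

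\medskip We work with the period map and linear algebra, and need neither period torsors, automorphic bundles nor Picard-Vessiot theory. Section 1 states the two classical results on which section 2 rests: the construction of $S_1$ from the monodromy group, which is also the starting point of \cite{A}, and the polydisc theorem. None of the theorems or lemmas proved in \cite{A} is assumed.

\section{Preliminaries}

\subsection{The period map}
We assume that $A$ is principally polarized. A level structure is needed only to speak of $S_1$. It exists on a finite \'etale covering of $S$, and passing to that covering changes neither the period map nor the group $G$ below.

Let $\tilde S$ be the universal covering of $S$, and let $V$ be the space of horizontal sections of $\sH$ on $\tilde S$, with its rational structure and its symplectic form $\psi$. We view the Siegel space $\fH_g$ as the set of lagrangians $F\subset V$ for which $V=F\oplus\bar F$ is a Hodge structure polarized by $\psi$. Tangent vectors at $F$ are then linear maps $F\to V/F$. The fibres of $\varOmega_A$ define the period map
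\[
\Phi:\tilde S\to\fH_g,\qquad t\mapsto F_t,
\]
and the monodromy group $\Gamma\subset Sp(V)$ permutes the $F_t$. Since $\nabla$ is ordinary differentiation of $V$-valued functions, $\theta_\partial=d\Phi(\partial)$.

\begin{lemma}\label{ranks}
Let $t$ run through a non-empty open subset of $\tilde S$, and $\partial$ through $T_t\tilde S$. Then
\[
g+r=\dim\sum_tF_t,\qquad r'=\max_t\,\dim\sum_\partial\im d\Phi(\partial),\qquad r''=\max_{t,\partial}\,\rk d\Phi(\partial).
\]
\end{lemma}

\begin{proof}
A generic rank is the maximum of the pointwise ranks, and is attained on a dense open set. This gives the last two formulas. The image of $\sD_S\varOmega_A$ in the fibre $V$ at a point is spanned by the Taylor coefficients of a local frame of $\varOmega_A$. By analytic continuation, a linear form on $V$ kills these coefficients if and only if it kills every $F_t$. This gives the first formula.
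\end{proof}

In particular the ranks are unchanged by dominant base change. So it makes no difference whether one works with $S$ or, as in \cite{A}, with the smooth locus of its image in $\sA_{g,n}$.

\subsection{Monodromy and weakly special subvarieties}
Let $G$ be the identity component of the Zariski closure of $\Gamma$, and $\fg$ its complex Lie algebra. The group $\Gamma^+=\Gamma\cap G(\R)^+$ has finite index in $\Gamma$ and is Zariski-dense in $G$. The following is due to Deligne \cite[4.2.9]{D}, Andr\'e \cite[th.~1]{A92} and Moonen \cite[3.6, 3.7]{Mo}.

\begin{thm}\label{orbit}
The group $G$ is semisimple, and $\Phi(\tilde S)$ lies in a single orbit $X$ of $G(\R)^+$. This orbit is a hermitian symmetric subdomain of $\fH_g$, and its image in $\sA_{g,n}$ is $S_1$. At every point of $X$, $\fg$ is a Hodge substructure of $\operatorname{End}V$.
\end{thm}

Thus each $F\in X$ determines a decomposition
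\[
\fg=\fu\oplus\fk\oplus\bar\fu,
\]
where $\fu$ maps $F$ to $\bar F$ and kills $\bar F$, while $\fk$ preserves both $F$ and $\bar F$. The product of two elements of $\fu$ is zero, and $\fk\oplus\bar\fu$ is the stabilizer of $F$. One has $T_FX=\fu$, and the rank of $v\in\fu$ as a map $F\to V/F$ is its rank as an endomorphism of $V$.

Above the smooth locus of $S_1$, the map $X\to S_1$ is a local isomorphism. Since $X$ is connected and homogeneous, lemma \ref{ranks} gives, for any $F\in X$,
\begin{equation}\label{mod}
g+r_1=\dim\sum_{F'\in X}F',\qquad r_1'=\dim\fu F,\qquad r_1''=\max_{v\in\fu}\,\rk v .
\end{equation}

\subsection{Polydiscs}
Write $X=D_1\times\dots\times D_N$ as a product of irreducible domains, one for each non-compact simple factor of $G_\R$. Let $\fu=\bigoplus\fu_i$ be the corresponding decomposition, $\rho_i$ the rank of $D_i$, and $\rho=\max\rho_i$ (with $\rho=1$ if $X$ is a point). The balls are the domains of rank $1$, and $\fH_g$ has rank $g$.

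Let $K$ be the stabilizer of $F$ in $G(\R)^+$. It acts on each $\fu_i$ by conjugation. We use the polydisc theorem of Harish-Chandra and Moore in its infinitesimal form \cite[III.2.3]{AMRT}.

\begin{thm}\label{poly}
There are sets $E_i\subset\fu_i\setminus\{0\}$ of cardinality $\rho_i$, with union $E$, such that:
\begin{enumerate}
\item $[[e,\bar e],e]=2e$ for $e\in E$, and $[e,\bar e']=0$ for distinct $e,e'\in E$;
\item every element of $\fu$ is $K$-conjugate to a linear combination of $E$;
\item any two elements of the same $E_i$ are $K$-conjugate.
\end{enumerate}
\end{thm}

The elements of $E$ are root vectors for Harish-Chandra's strongly orthogonal roots, and (3) expresses that the restricted Weyl group of $D_i$ contains all permutations of these roots. For $X=\fH_g$, the theorem is the diagonalization of complex symmetric matrices by unitary congruence.

\section{Comparison with the modular case}

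\subsection{The ranks $r$ and $r'$}

\begin{thm}\label{r}
One has $r=r_1=r_1'$. For each $F=F_t$, the smallest $G$-submodule of $V$ containing $F$ is $F\oplus\fu F$, and it has dimension $g+r$.
\end{thm}

\begin{proof}
Put $W=F\oplus\fu F=F+\fg F$. This space is stable under $\fu$, because $\fu\fu=0$. It is stable under any $p\in\fk\oplus\bar\fu$, because $pF\subset F$ and $pvF\subset vpF+[p,v]F\subset\fg F$ for $v\in\fu$. So $W$ is the $G$-submodule generated by $F$. As $X$ is the orbit of $F$,
\[
\sum_{t\in\tilde S}F_t\ \subset\ \sum_{F'\in X}F'\ \subset\ W .
\]
The first space contains $F$ and is stable under $\Gamma$, hence under $G$. So the three spaces coincide. By \ref{ranks} and \eqref{mod}, their dimensions are $g+r$, $g+r_1$ and $g+r_1'$.
\end{proof}

The idea that $F\oplus\fu F$ is a submodule comes from the proof of \cite[3.2.1]{A}.

\subsection{The rank $r''$}
By \ref{poly}(3), all elements of $E_i$ have the same rank $\mu_i\geq1$ on $V$. By homogeneity, we may use the same $\mu_i$ at every point of $X$. The next lemma is of a kind familiar from Satake's work on symplectic embeddings.

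\begin{lemma}\label{add}
The rank of $v=\sum_{e\in E}c_e\,e$ is $\sum_i\mu_ik_i$, where $k_i$ is the number of $e\in E_i$ with $c_e\neq0$.
\end{lemma}

\begin{proof}
Give $V$ the Hodge metric $\pm\psi(Ca,\bar b)$, where $C$ is the Weil operator. An element $e\in\fu$ is skew for $\psi$ and anticommutes with $C$, so its adjoint is $\bar e$.

For distinct $e,e'\in E$ we have $e\bar e'=\bar e'e$. The left side has image in $\bar F$ and the right side has image in $F$, so both vanish. From $\bar e'e=0$, the spaces $\im e$ are mutually orthogonal. From $e\bar e'=0$, the map $v$ agrees with $c_{e'}e'$ on $\im\bar e'=(\ker e')^\perp$. Hence $\im v=\bigoplus_{c_e\neq0}\im e$.
\end{proof}

\begin{thm}\label{rr}
One has $r_1''=\sum\mu_i\rho_i$ and $r''=\sum\mu_ik_i$, for some integers $1\leq k_i\leq\rho_i$. Therefore
\[
r''\leq r_1''\leq\rho\,r'',
\]
and $r''=r_1''$ whenever $X$ is a product of balls.
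\end{thm}

\begin{proof}
The formula for $r_1''$ follows from \eqref{mod}, \ref{poly}(2) and the lemma.

No component $\Phi_i:\tilde S\to D_i$ of $\Phi$ is constant. Otherwise $\Gamma^+$ would fix a point of $D_i$, and so would normalize the space $\fu_i$ attached to that point. By Zariski density, $\fu_i$ would be a non-zero abelian ideal of the semisimple algebra $\fg$, which is absurd.

Each of the conditions $d\Phi_i(\partial)=0$ and $\rk d\Phi(\partial)<r''$ thus defines a proper analytic subset of the connected manifold $T\tilde S$. Choose $\partial\in T_t\tilde S$ outside these subsets, and take $F=F_t$. Then $d\Phi(\partial)\in\fu$ has rank $r''$, and is $K$-conjugate to a combination $\sum c_e\,e$ with at least one non-zero coefficient in each $E_i$. The lemma gives the formula for $r''$.
\end{proof}

\subsection{Zariski density of the tangent bundle}
Let $X^\vee=G(\C)\cdot F$ be the compact dual of $X$, inside the lagrangian grassmannian. In \cite{A}, the equality $r''=r_1''$ is derived from the claim (th.~2.5.2) that the image of $d\Phi$ is always Zariski-dense in $TX^\vee$. The two properties are in fact equivalent.

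\begin{sco}\label{dense}
The image of $d\Phi$ is Zariski-dense in $TX^\vee$ if and only if $r''=r_1''$.
\end{sco}

\begin{proof}
Let $Y$ be the Zariski closure of this image. Its elements have rank at most $r''$, so $Y=TX^\vee$ forces $r''=r_1''$.

Conversely, suppose $r''=r_1''$, that is, $k_i=\rho_i$ for all $i$. The set $Y$ is stable under $\Gamma^+$, hence under $G(\C)$. At the point $F$ of the previous proof, its fibre $Y_F\subset\fu$ therefore contains some $\sum c_e\,e$ with all $c_e\neq0$. By \ref{poly}(1) and the Jacobi identity, $[e,\bar e]\in\fk$ acts by $2$ on $e$ and kills the other elements of $E$. Exponentiating, we can rescale the $c_e$ independently. So the closed set $Y_F$ contains the span of $E$, and equals $\fu$ by \ref{poly}(2). By homogeneity, $Y=TX^\vee$.
\end{proof}

\begin{rem}
Theorem \ref{hyp} below thus disproves \cite[2.5.2]{A} as well. The faulty step is in the last paragraph of its proof. In the notation used there, the composite $T_{\Pi_Z}\to\Pi_Z\times_ZT_Z\to T_{X^\vee}$ is identified with the differential of the equivariant map $\Pi_Z\to X^\vee$. But the composite kills the vectors tangent to a fibre of the torsor $\Pi_Z\to Z$, whereas the differential maps them onto the tangent space of $X^\vee$.
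\end{rem}

\section{The case of large monodromy}

\subsection{Hyperelliptic pencils}
Fix $1\leq k\leq g$ and put $d=2g+1-k$. Over $S=\mathbb A^1\setminus\{0,1^k,2^k,\dots,d^k\}$, consider the smooth projective curves of genus $g$
\begin{equation}\label{pencil}
C_t:\quad y^2=(x^k-t)(x-1)(x-2)\cdots(x-d),
\end{equation}
and let $A/S$ be their relative jacobian.

\begin{thm}\label{hyp}
This pencil has Zariski-dense monodromy in $Sp_{2g}$, so that $S_1=\sA_{g,n}$ and $r=r_1''=g$. On the other hand, $r'=r''=k$.
\end{thm}

\begin{proof}
{\it The rank} (cf.~\cite[\S4]{GT}). Fix $t\in S$ and let $\partial=d/dt$. The forms of the first kind on $C_t$ are the $\omega_p=p(x)\,dx/y$ with $p\in\C[x]$, $\deg p<g$. Differentiation under the integral sign shows that $\nabla_\partial\omega_p$ is the class of the form of the second kind
\[
\eta_p=\frac{\omega_p}{2(x^k-t)} .
\]
Its poles are at most double, and lie among the $k$ points $(b,0)$ with $b^k=t$. If $x^k-t$ divides $p$, then $\eta_p$ is of the first kind and $\theta_\partial\omega_p=0$.

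Conversely, suppose that $\theta_\partial\omega_p=0$. Then $\eta_p=\omega_q+du$ for some $q$ of degree $<g$ and some rational function $u$ on $C_t$, which we may take to be odd under $y\mapsto-y$. The function $u$ has at most $k$ poles, all simple, at the points $(b,0)$. Being odd, it vanishes at the other $2g+2-k>k$ Weierstrass points. So $u=0$ and $p=2(x^k-t)q$.

The kernel of $\theta_\partial$ therefore has dimension $g-k$, and $r'=r''=k$.

\smallskip
{\it The monodromy.} We adapt the usual transvection argument for Lefschetz pencils. Fix $s\in S$, and identify $V$ with $H_1(C_s,\C)$ by Poincar\'e duality. Let $B$ be the set of the $2g+1$ roots of the right side of \eqref{pencil} at $t=s$.

Take $a\in\{1,\dots,d\}$ and $b$ with $b^k=s$. The covering $x^k=t$ of $S$ is connected, so we can move $t$ from $s$ towards $a^k$ in such a way that $b$ tends to $a$. No other roots collide. The vanishing cycle $\delta_{ab}\in H_1(C_s,\Z)$ lies over an arc from $a$ to $b$. By the Picard-Lefschetz formula, $\Gamma$ contains a non-trivial transvection along $\delta_{ab}$. Identify $\mathfrak{sp}(V)$ with $S^2V$, equipped with the Poisson bracket. Taking logarithms, we get $\delta^2\in\fg$ for every $\delta$ in the set $\Delta=\{\delta_{ab}\}$.

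Recall that $H_1(C_s,\Z/2)$ is the group of even subsets of $B$. The cycle over an arc corresponds to its pair of endpoints, and the intersection number of two subsets is the parity of their intersection \cite[ch.~IIIa]{Mu}. The pairs $\{a,b\}$ are the edges of a complete bipartite graph on $B$, which is connected. So they generate all even subsets, and any two of them are linked by a chain of edges in which consecutive terms share exactly one vertex. It follows that $\Delta$ spans $V$, and that any two elements of $\Delta$ are linked by a chain in $\Delta$ whose consecutive terms are not $\psi$-orthogonal.

Now let $\delta,\epsilon,\eta\in\Delta$ with $\psi(\epsilon,\delta)\neq0$. One has
\[
\{\epsilon^2,\delta\eta\}=2\psi(\epsilon,\delta)\,\epsilon\eta+2\psi(\epsilon,\eta)\,\epsilon\delta .
\]
The case $\eta=\delta$ shows that $\epsilon\delta\in\fg$. The general case then shows that $\delta\eta\in\fg$ implies $\epsilon\eta\in\fg$. Starting from $\eta^2$ and following chains, we find that $\fg$ contains all products of two elements of $\Delta$. Hence $\fg=S^2V$.

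Thus $X=\fH_g$, and $\fu$ is the space of all symmetric $g\times g$ matrices. By \eqref{mod} and \ref{r}, $r=r_1''=g$.
\end{proof}

\begin{rems}
$i)$ For $k<g$, this contradicts theorems 3.1.1 and 4.2.2 of \cite{A}.

\smallskip $ii)$ Here $\rho=g$, and the inequality of \ref{rr} reads $1\leq r''\leq g$. So for $S_1=\sA_{g,n}$ it is the only constraint on $r''$, and the factor $\rho$ cannot be lowered.
\end{rems}

\subsection{What remains in the restricted PEM case}
Decompose $V=\bigoplus V_\lambda$ into eigenspaces for a maximal subfield of $(\operatorname{End}A)\otimes\Q$. These are stable under $G$ and compatible with the Hodge decomposition. We use the restricted PEM condition in its explicit form \cite[\S\S4.1, 4.2]{A}: $\dim V_\lambda=2m$, $\dim(F\cap V_\lambda)=m$, and $G$ acts on each $V_\lambda$ through the full group $Sp_{2m}$ (Albert types I and II), $SO_{2m}$ (type III) or $SL_{2m}$ (type IV).

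\begin{thm}\label{pem}
In the restricted PEM case, $r=r_1=r_1'=g$. Moreover $r_1''=g$, except in type III with $m$ odd, where $r_1''=g(m-1)/m$.
\end{thm}

\begin{proof}
Since $G$ is semisimple, $SO_2$ does not occur. So each $V_\lambda$ is irreducible. It meets $F$ non-trivially, hence $F$ generates the $G$-module $V$, and \ref{r} gives the first assertion.

The operator equal to $1$ on $F\cap V_\lambda$ and to $-1$ on $\bar F\cap V_\lambda$ has trace zero and normalizes the image of $\fg$, so it belongs to this image. In types I, II and III, its two eigenspaces are therefore isotropic for the invariant form. Consequently the image of $\fu$ in $\operatorname{End}V_\lambda$ consists of all symmetric (I, II), all alternating (III), or all (IV) blocks of size $m\times m$. A general $v\in\fu$ has the largest possible rank on every $V_\lambda$. This rank is $m$, except for alternating blocks of odd size, where it is $m-1$.
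\end{proof}

The second paragraph is the computation made in \cite[4.2.2]{A}, corrected in type III.

\subsection{Successive derivatives of abelian integrals of the first kind}
Let $S$ be an affine curve, $\partial$ a non-zero derivation of $\sO(S)$, and $\gamma_1,\dots,\gamma_{2g}$ a basis of the period lattice on $\tilde S$. The map
\[
P:\sH(S)^{2g}\to\sO(\tilde S),\qquad(\eta_i)\mapsto\sum_i\int_{\gamma_i}\eta_i
\]
is $\sO(S)$-linear and commutes with derivations. The {\it abelian integrals of the first kind} are the elements of $P(\varOmega_A(S)^{2g})$.

We shall use that $\sH$ is a semisimple $\sD_S$-module. This is Deligne's semisimplicity theorem for the monodromy \cite[4.2.6]{D}, combined with the regularity of $\nabla$ \cite[14.1]{K}.

\begin{thm}\label{int}
Assume that $r=g$, as is the case for pencils of restricted PEM type.
\begin{enumerate}
\item If $I,\partial I,\dots,\partial^{\,g-r''+1}I$ are all abelian integrals of the first kind, then $I=0$.
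\item There exists $I\neq0$ such that $I$ and $\partial I$ are both of the first kind if and only if $r''<g$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\ell=g-r''+1$. We begin with forms, working over $\C(S)$. Let $\varOmega^{(j)}$ be the set of $\omega$ such that $\omega,\nabla_\partial\omega,\dots,\nabla_\partial^j\omega$ all lie in $\varOmega_A\otimes\C(S)$. By the Leibniz rule, this is a decreasing sequence of $\C(S)$-subspaces, and $\varOmega^{(1)}=\ker\theta_\partial$ has dimension $g-r''$. If $\varOmega^{(j)}=\varOmega^{(j+1)}$, this space is stable under $\nabla_\partial$. Its $\psi$-orthogonal is then stable and contains $\varOmega_A$, so it is everything, since $r=g$. The sequence therefore decreases strictly until it vanishes, and $\varOmega^{(\ell)}=0$.

Next, every horizontal endomorphism of $\sH$ preserves $\varOmega_A$. Indeed, for $F=F_t$, theorem \ref{r} gives $\fu V=\fu F=\bar F$. Hence $F=\bar\fu V$ is preserved by every operator commuting with $\fg$.

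By semisimplicity, there is a horizontal projector $\pi$ of $\sH(S)^{2g}$ with $\ker\pi=\ker P$. Its entries are horizontal endomorphisms of $\sH$, so it preserves $\varOmega_A(S)^{2g}$. Suppose that $\partial^jI=P(w_j)$ with $w_j\in\varOmega_A(S)^{2g}$, for $0\leq j\leq\ell$. Then $\nabla_\partial^jw_0-w_j\in\ker P$, whence
\[
\nabla_\partial^j(\pi w_0)=\pi w_j\in\varOmega_A(S)^{2g}\qquad(0\leq j\leq\ell).
\]
The components of $\pi w_0$ thus lie in $\varOmega^{(\ell)}=0$, and $I=P(w_0)=0$. This proves (1), and the ``only if'' part of (2).

If $r''<g$, choose a non-zero $\omega\in\varOmega_A(S)$ killed by $\theta_\partial$, and a non-zero period $I=\int_{\gamma_i}\omega$. Then $\partial I=\int_{\gamma_i}\nabla_\partial\omega$ is of the first kind.
\end{proof}

\begin{rem}
By (2), the conclusion of \cite[4.3.1]{A} holds for a pencil of restricted PEM type exactly when $r''=g$. In any case $r=g$ forces $r''\geq1$, so by (1) the first $g$ derivatives always suffice. This bound is sharp. For the pencil \eqref{pencil} with $k=1$,
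\[
\frac d{dt}\int_\gamma\frac{(x-t)^j\,dx}{y}=\Bigl(\frac12-j\Bigr)\int_\gamma\frac{(x-t)^{j-1}\,dx}{y},
\]
so that $\int_\gamma(x-t)^{g-1}dx/y$ and its first $g-1$ derivatives are all of the first kind.
\end{rem}

\end{sloppypar}

\begin{thebibliography}{AMRT}

\bibitem[A]{A} Y. Andr\'e, {\it On the Kodaira-Spencer map of abelian schemes}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) {\bf 17} (2017), 1397--1416; arXiv:1606.03691.

\bibitem[A92]{A92} Y. Andr\'e, {\it Mumford-Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. {\bf 82} (1992), 1--24.

\bibitem[AMRT]{AMRT} A. Ash, D. Mumford, M. Rapoport, Y.-S. Tai, {\it Smooth compactifications of locally symmetric varieties}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem[D]{D} P. Deligne, {\it Th\'eorie de Hodge II}, Publ. Math. IH\'ES {\bf 40} (1971), 5--57.

\bibitem[GT]{GT} V. Gonz\'alez-Alonso, S. Torelli, {\it Families of curves with Higgs field of arbitrarily large kernel}, arXiv:1812.05891.

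\bibitem[H]{H} C. Hall, {\it Big symplectic or orthogonal monodromy modulo $\ell$}, Duke Math. J. {\bf 141} (2008), 179--203; arXiv:math/0608718.

\bibitem[J]{J} A. Jafari, {\it Higher Schwarzians}, arXiv:2603.07802 (2026), \S22.4.

\bibitem[K]{K} N. Katz, {\it Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES {\bf 39} (1970), 175--232.

\bibitem[Mo]{Mo} B. Moonen, {\it Linearity properties of Shimura varieties I}, J. Algebraic Geom. {\bf 7} (1998), 539--567.

\bibitem[Mu]{Mu} D. Mumford, {\it Tata lectures on theta II}, Progress in Math. {\bf 43}, Birkh\"auser, 1984.

\end{thebibliography}

\end{document}
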